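\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Cohomological invariants of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the cohomological invariants of smooth forms of degree $d\geq 3$ in $n+1\geq 3$ variables, in a range of cohomological degrees that grows like $d^n$. Apart from the discriminant, they are generated by the Stiefel--Whitney classes of the Jacobian ring when $d(n+1)$ is even, and there are no others when $d(n+1)$ is odd. In each cohomological degree, this covers all but finitely many pairs $(n,d)$. We deduce the Brauer groups of the moduli stacks of smooth complex hypersurfaces, and we determine the invariants of cubic surfaces in all degrees. The proofs use iterated residues along the loci of hypersurfaces with marked nodes.
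\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We work over a field $k$ of characteristic zero, and we fix integers $n\geq 2$ and $d\geq 3$.

\subsection{Overview and main results}
Let $S=k[z_0,\dots,z_n]$, and regard $V=S_d$ as an affine space. The forms that define smooth hypersurfaces in $\PP^n$ make up the open subset
\[
U=V\setminus\{\Delta=0\},
\]
where $\Delta$ is the discriminant.

Let $M$ be a cycle module in the sense of Rost \cite{Rost}, with $M_q=0$ for $q<0$. The main examples are Milnor $K$-theory and Galois cohomology $M_q(K)=H^q(K,\mu_m^{\otimes(q-t)})$, for fixed $m$ and $t$. The \emph{cohomological invariants} of a smooth variety $Y$ are the unramified classes
\[
\Inv^q(Y,M)=\ker\Big(M_q(k(Y))\xrightarrow{\ \partial\ }\bigoplus_{y\in Y^{(1)}}M_{q-1}(k(y))\Big).
\]
The definition extends to smooth quotient stacks, and for classifying stacks it recovers Serre's notion \cite{Pir18,DP21}. An element of $\Inv^q(U,M)$ attaches to every smooth form over an extension $K/k$ a class in $M_q(K)$, compatibly with field extension and specialization. We call the classes coming from $M(k)$ \emph{constant}.

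A theorem of Serre says that the mod $2$ invariants of quadratic forms are freely generated by the Stiefel--Whitney classes \cite[\S17]{GMS}. This article concerns the same classification problem for forms of higher degree. For binary forms it has been studied in connection with hyperelliptic curves \cite{Pir17,DP21}. In three or more variables, the classifications known to us stop at cohomological degree two \cite{DP25,HP}.

Suppose that $d(n+1)$ is even. Then the socle degree $(n+1)(d-2)$ of the Jacobian ring of a smooth form $f$ is even, and multiplication defines a nondegenerate quadratic form $Q_f$ on the middle graded piece. We write
\[
w_i=w_i(Q)\in \Inv^i(U,K^M/2)
\]
for its Stiefel--Whitney classes. They can be multiplied with $2$-torsion elements of $M(k)$.

To state the range of our results, put
\[
a=\max\Big(1,\Big\lfloor\frac{d-3}{2}\Big\rfloor\Big),\qquad h=\binom{n+a}{n},
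\]
and
\[
\rho=\begin{cases}2&\text{if }(n,d)=(2,3),(2,4),\\ 3&\text{if }(n,d)=(3,3),(4,3),\\ h&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm: main}
Let $q\leq\rho$. If $d(n+1)$ is odd, then
\[
\Inv^q(U,M)=M_q(k)\oplus\{\Delta\}\cdot M_{q-1}(k).
\]
If $d(n+1)$ is even, then
\[
\Inv^q(U,M)=M_q(k)\oplus\{\Delta\}\cdot M_{q-1}(k)\oplus\bigoplus_{i=2}^{q}w_i\cdot M_{q-i}(k)[2].
\]
\end{thm}

Here and below, it is part of the assertion that each summand is isomorphic to its group of coefficients. For fixed $q$, the theorem applies to all but finitely many $(n,d)$. For fixed $n$ and $d\to\infty$, we have $\rho\sim 2^{-n}\dim U$.

Next consider the moduli stacks of smooth hypersurfaces and of all hypersurfaces,
\[
\cM_{n,d}=[(U/\Gm)/\PGL_{n+1}]\ \subset\ \cP_{n,d}=[\PP(V)/\PGL_{n+1}].
\]
Put $e=(d-1)^n\gcd(d,n+1)$ and
\[
I=\begin{cases}\{2,3,4,\dots\}&\text{if $n$ is odd,}\\ \{2,4,6,\dots\}&\text{if $n$ and $d$ are even,}\\ \varnothing&\text{if $n$ is even and $d$ is odd.}\end{cases}
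\]
For $i\in I$, let $v_i=w_i(\Delta^{n+1}Q)$. Thus $v_i=w_i$ when $n$ is odd.

\begin{thm}\label{thm: stack}
For $q\leq\rho$, we have
\[
\Inv^q(\cM_{n,d},M)=\Inv^q(\cP_{n,d},M)\oplus\{\Delta\}\cdot M_{q-1}(k)[e]\oplus\bigoplus_{i\in I}v_i\cdot M_{q-i}(k)[2].
\]
The first summand equals $M_q(k)$ if $\gcd(d,n+1)=1$, and it equals $\Inv^q(B\PGL_{n+1},M)$ if $n+1$ divides $d$.
\end{thm}

\begin{cor}\label{cor: complex}
Let $k=\mathbb C$.
\begin{enumerate}
\item For all $n\geq 2$ and $d\geq3$, the cohomological Brauer group of $\cM_{n,d}$ is
\[
\Br(\cM_{n,d})\simeq \ZZ/\gcd(d,n+1)\oplus\ZZ/\gcd(2,d(n+1)).
\]
\item Let $n=2$, let $p$ be a prime, and let $1\leq q\leq\rho$. Then $\Inv^q(\cM_{2,d},\ZZ/p)\simeq\ZZ/p$ in the following three cases: $q=1$ and $p\mid e$; $p=2$ and both $d$ and $q$ are even; $p=3$, $q=2$ and $3\mid d$. In all other cases the group vanishes.
\end{enumerate}
\end{cor}

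For cubic surfaces, no restriction on the degree is needed.

\begin{thm}\label{thm: cubic}
For every $q$, we have
\[
\Inv^q(\cM_{3,3},M)=M_q(k)\oplus\{\Delta\}\cdot M_{q-1}(k)[8]\oplus\bigoplus_{i=2}^4w_i\cdot M_{q-i}(k)[2].
\]
\end{thm}

The proof of Theorem~\ref{thm: main} occupies Sections~\ref{sec: geometry}--\ref{sec: form}. It uses the variety $E_j$ of forms with $j$ marked singular points, which is a vector bundle over the complement of a subset of codimension at least two in $(\PP^n)^j$. Since $E_{j+1}$ is birational to a divisor $D_j\subset E_j$, an invariant $\xi$ has an iterated residue $\partial^j\xi$ on each $E_j$. We show that $\partial^j\xi$ can ramify only along $D_j$. Hence the last nonzero residue is a constant. For $j\geq 2$, exchanging two nodes shows that this constant is $2$-torsion, and the class of $D_{j-1}$ shows that it is killed by $d(n+1)$. Finally, a comparison with a trace form gives $\partial^jw_j=1$.

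\begin{rmk}
Except for cubic surfaces, we do not determine the invariants of degree $q>\rho$, and we do not claim that $\rho$ is optimal. We also do not compute $\Inv(\cP_{n,d},M)$ in general; that problem includes the classification of invariants of central simple algebras.
\end{rmk}

\subsection{Related works}
The closest results are in degree two. Di Lorenzo and Pirisi \cite{DP25} computed the invariants of degree at most two of the stack of framed plane curves over an algebraically closed field, and obtained the Brauer group of the stack of plane curves. Hartlieb and Pi \cite{HP} proved that the smooth locus of a suitably ample linear system on a simply connected complex variety has Brauer group $0$ or $\ZZ/2$, and that for plane curves it is $\ZZ/2$ exactly when $d$ is even. Both papers resolve the discriminant by marking a singular point and then use the class of the binodal divisor. This is the case $j=1$ of Sections~\ref{sec: class} and~\ref{sec: residues}.

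For binary forms, the stratification by the number of double roots was used by Pirisi \cite{Pir17}. Invariants of cubic surfaces coming from $W(E_6)$ were studied by Bayer-Fluckiger and Serre \cite{BS}. For odd $n$, the form $Q$ is related to the cup product on Hodge cohomology \cite{LPS}, and the second Hasse--Witt class of de Rham cohomology was studied by Saito \cite{Sai}. The stable singular cohomology of $U(\mathbb C)$ was described by Tommasi \cite{Tom} and Aumonier \cite{Aum}, in a range that is linear in $d$.

\section{Hypersurfaces with marked singular points}\label{sec: geometry}

In this section we describe the varieties $E_j$ up to codimension two. All objects here and in Section~\ref{sec: class} are defined over $\mathbb Q$, so we may check geometric statements over $\mathbb C$.

For $0\leq j\leq h=\dim S_a$, let $C_j\subset(\PP^n)^j$ be the open set of tuples $x=(x_1,\dots,x_j)$ that impose $j$ independent conditions on $S_a$. Let $V_x\subset V$ be the space of forms singular at all the $x_i$, and set
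\[
E_j=\{(x,f)\mid x\in C_j,\ f\in V_x\}.
\]
In particular, $E_0=V$.

\begin{defn}
A point $(x,f)\in E_j$ is \emph{mild} if the singular points of $\{f=0\}$ are exactly $x_1,\dots,x_j$, and each is of type $A_1$ (a node) or $A_2$.
\end{defn}

\begin{prop}\label{prop: geometry}
The following hold.
\begin{enumerate}
\item For $j\leq h$, the set $C_j$ is nonempty and $E_j\to C_j$ is a vector bundle. A general point of $E_j$ is mild and has only nodes.
\item For $j<h$, the complement of $C_j$ has codimension at least two. Forgetting the last point gives a birational morphism from $E_{j+1}$ to a prime divisor $D_j\subset E_j$.
\item For $j<\rho$, all points of $E_j\setminus D_j$ outside a closed subset of codimension at least two are mild.
\end{enumerate}
\end{prop}

Note that $D_0=\{\Delta=0\}$. We prove the proposition after three lemmas.

\begin{lem}\label{lem: configurations}
The set $C_h$ is nonempty. For $j<h$, the complement of $C_j$ contains no divisor.
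\end{lem}

\begin{proof}
Consider the $h$ points $(1:\alpha)$ with $\alpha\in\ZZ_{\geq0}^n$ and $|\alpha|\leq a$. The polynomials $\prod_s\binom{z_s}{\alpha_s}$ have a unitriangular evaluation matrix on them, so these points impose independent conditions on $S_a$.

Remove the two points with $\alpha_1=a$ or $\alpha_2=a$. The remaining $h-2$ points are common zeros of the coprime forms $g_s=\prod_{t=0}^{a-1}(z_s-tz_0)$, $s=1,2$. Let $1\leq j<h$, and let $x'$ consist of $j-1$ of these points. Then $(x',y)\in C_j$ unless $g_1(y)=g_2(y)=0$. So the complement of $C_j$ meets $\{x'\}\times\PP^n$ in codimension at least two.

A divisor in this complement would have positive degree on some factor, and by symmetry we may take it to be the last one. It would then meet $\{x'\}\times\PP^n$ in codimension at most one, a contradiction.
\end{proof}

For $d\leq4$ we have $a=1$, and we may assume that the $x_i$ are coordinate points. Call the corresponding variables \emph{marked}. Then $V_x$ is spanned by the monomials in which every marked variable has exponent at most $d-2$.

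We will use the following count. Let $y$ be a vector with support $T$, and consider the map $g\mapsto\nabla g(y)$ on the span of a set $\mathcal A$ of monomials. Its rank is
\begin{equation}\label{eq: rank}
r_T+r'_T.
\end{equation}
Here $r_T$ is the rank of the set of exponent vectors of the monomials of $\mathcal A$ supported in $T$. The term $r'_T$ is the number of $t\notin T$ such that $\mathcal A$ contains the product of $z_t$ with a monomial supported in $T$.

\begin{lem}\label{lem: marked}
Let $j\leq h$ and $x\in C_j$. Then $V_x$ has codimension $j(n+1)$ in $V$, and a general $f\in V_x$ has a node at each $x_i$. If $j<\rho$, the forms for which some $x_i$ is neither of type $A_1$ nor of type $A_2$ have codimension at least two in $V_x$.
\end{lem}

\begin{proof}
Expand $f=\varphi_2+\varphi_3+\cdots$ in affine coordinates centered at $x_i$. The singularity is neither $A_1$ nor $A_2$ exactly when some $v\in\PP^{n-1}$ satisfies
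\begin{equation}\label{eq: bad direction}
\nabla\varphi_2(v)=0,\qquad\varphi_3(v)=0.
\end{equation}
The directions $v$ for which these are $n+1$ independent conditions on $V_x$ contribute a subset of codimension at least two.

Let $d\geq5$, so that $d\geq 2a+3$. Choose $g\in S_a$ vanishing at all the marked points except $x_i$, and not at $x_i$. The forms in $g^2S_{d-2a}$ are singular at the other marked points and realize every $3$-jet at $x_i$. All the assertions follow.

Let $d\leq 4$. The codimension of $V_x$ is read off from its monomial basis. The forms $\varphi_2$ and $\varphi_3$ are independent, and are subject only to the bound on the exponents of the marked variables. The sum of all squarefree quadratic monomials is an admissible nondegenerate $\varphi_2$, so the general singularity is a node.

Let $T$ be the support of $v$. By \eqref{eq: rank}, the $n+1$ conditions \eqref{eq: bad direction} are independent except in the following cases.
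\begin{enumerate}
\item[(a)] $d=4$ and $T$ is one marked variable. There are $n$ conditions, and the contribution has codimension $n$.
\item[(b)] $d=3$ and $T$ is one marked variable. There are $n-1$ conditions, and the contribution has codimension $n-1$.
\item[(c)] $d=3$ and $T$ consists of two marked variables. There are $n-1$ conditions, and the contribution has codimension at least $n-2$. One of the conditions says that $f$ vanishes on the plane spanned by the three marked points involved.
\end{enumerate}
Case (b) requires $j\geq2$, and case (c) requires $j\geq 3$. If $j<\rho$, this forces $n\geq3$ in case (b) and $n\geq5$ in case (c). Hence all contributions have codimension at least two.
\end{proof}

Let $\Omega_j\subset C_j\times\PP^n$ be the open set of pairs $(x,y)$ such that singularity at $y$ imposes $n+1$ independent conditions on $V_x$.

\begin{lem}\label{lem: unmarked}
Let $j\leq h$ and $x\in C_j$. The forms in $V_x$ that are singular at an unmarked point $y$ with $(x,y)\notin\Omega_j$ have codimension at least one. If $j<\rho$, they have codimension at least two.
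\end{lem}

\begin{proof}
Let $d\geq5$, and let $y$ be unmarked. Choose a linear form $\ell$ that vanishes at $y$ and at no $x_i$. The forms in $\ell S_a$ take arbitrary values at the $x_i$. Hence some $g\in S_{a+1}$ vanishes at all the $x_i$ but not at $y$. The subspace $g^2S_{d-2a-2}\subset V_x$ realizes every $1$-jet at $y$, so $(x,y)\in\Omega_j$.

Let $d\leq 4$, and let $T$ be the support of $y$. If $T$ contains an unmarked variable $z_t$, the monomials $z_t^{d-1}z_u$ show that $(x,y)\in\Omega_j$. Otherwise $s=|T|\geq 2$, and $r_T'=n+1-s$ in \eqref{eq: rank}. Moreover $r_T=s$, except in the following cases.
\begin{enumerate}
\item[(a)] $(d,s)=(4,2)$. There are $n$ conditions and $y$ moves on a line. The contribution has codimension at least $n-1$.
\item[(b)] $(d,s)=(3,2)$. There are $n-1$ conditions, and they depend only on $T$. The contribution has codimension $n-1$.
\item[(c)] $(d,s)=(3,3)$. There are $n-1$ conditions and $y$ moves in a plane, so the contribution has codimension at least $n-3$. It also lies in the hyperplane of forms vanishing on that plane.
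\end{enumerate}
Each contribution has positive codimension. If $j<\rho$, then $n\geq3$ in cases (a) and (b), and $n\geq 5$ in case (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: geometry}]
The triples $(x,y,f)$ with $(x,y)\in\Omega_j$ and $f\in V_x$ singular at $y$ form a vector bundle $J$ over $\Omega_j$. If it is nonempty, it is irreducible of dimension $\dim E_j-1$. Together with the three lemmas, this proves (1).

For $j<h$, Lemma~\ref{lem: marked} gives $C_{j+1}\subset\Omega_j$, so $E_{j+1}$ is a dense open subset of $J$. By (1), the map $E_{j+1}\to E_j$ is generically injective. It is therefore birational onto the closure $D_j$ of its image, which is a prime divisor. With Lemma~\ref{lem: configurations}, this proves (2). The image of $J$ lies in $D_j$, so (3) follows from Lemmas~\ref{lem: marked} and~\ref{lem: unmarked}.
\end{proof}

\section{The class of the nodal divisor}\label{sec: class}

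The dependence on the parity of $d(n+1)$ comes from the following computation.

\begin{prop}\label{prop: class}
For $1\leq j<\rho$, the line bundle $\cO(D_j)$ on $E_j$ is the pullback of $\cO(b,\dots,b)$ from $(\PP^n)^j$, where
\[
b=6(n+1)-(3n+1)d\equiv d(n+1)\pmod 2.
\]
\end{prop}

We first describe the discriminant locally, in the analytic topology. Suppose that $f^\circ$ has only singularities of type $A_1$ and $A_2$, and let $p$ be one of them. By versality \cite[\S8]{AGV}, for $f$ near $f^\circ$ there are coordinates $y_1,\dots,y_n$ near $p$, depending holomorphically on $f$, in which the dehomogenization of $f$ is
\begin{equation}\label{eq: normal form}
\beta(f)+\sum_{s\geq1}y_s^2\qquad\text{or}\qquad y_1^3+\alpha(f)y_1+\beta(f)+\sum_{s\geq2}y_s^2.
\end{equation}
Put $\delta_p=\beta$ in the first case and $\delta_p=4\alpha^3+27\beta^2$ in the second.

\begin{lem}\label{lem: local}
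For $f$ near $f^\circ$, the following hold.
\begin{enumerate}
\item The hypersurface $\{f=0\}$ has at most one singular point $x$ near $p$. It has one exactly when $\delta_p(f)=0$.
\item In that case $(d\delta_p)_f(g)=\varepsilon H^3g(x)$ for all $g\in V$. Here $H$ is the affine Hessian determinant of $f$ at $x$, and $\varepsilon$ is a nowhere vanishing holomorphic function of $(x,f)$.
\item Up to a unit, $\Delta=\prod_p\delta_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear from \eqref{eq: normal form}. Since $x$ is a critical point, the dependence of the coordinates on $f$ does not contribute to the first variation of $f$ at $x$. In the first case we get $d\beta(g)=g(x)$, and $H$ is a unit. In the second case, write $x=(u,0,\dots,0)$, so that $\alpha=-3u^2$ and $\beta=2u^3$. Then
\[
d\delta_p(g)=108u^3\big(u\,d\alpha(g)+d\beta(g)\big)=108u^3g(x),
\]
and $H$ is a unit times $u$. This proves (2).

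The two sides of (3) have the same zero set. Hypersurfaces whose only singularity is one node are dense in it. At such a point exactly one $\delta_p$ vanishes, and its differential is nonzero by (2). So both sides are reduced equations of this zero set.
\end{proof}

\begin{rmk}\label{rmk: uniformizer}
Let $j<h$, and let $(x,f^\circ)$ be a general point of $D_j$, with unmarked node $p$. The function $\delta_p$ is the critical value of $f$ at the critical point near $p$. Its derivative along $V_x$ is $g\mapsto g(p)$, which is nonzero because $(x,p)\in\Omega_j$. Hence $\delta_p$ is a reduced local equation of $D_j$ in $E_j$.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{prop: class}]
We may remove from $E_j$ a closed subset of codimension at least two. By Proposition~\ref{prop: geometry}, we may therefore assume that the points outside $D_j$ are mild, and that the points of $D_j$ have exactly $j+1$ singular points, all of them nodes.

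Let $(x,f)\in E_j$ and $g\in V$. By Lemma~\ref{lem: local}, the coefficient of $t^j$ in $\Delta(f+tg)$ has the form
\[
\theta(x,f)\prod_{i=1}^jg(x_i),
\]
with $\theta$ independent of $g$. This defines an algebraic section $\theta$ of $\cO(-d,\dots,-d)$. The same lemma shows that, locally on $E_j$,
\[
\theta=(\text{unit})\cdot\delta_p\cdot\prod_{i=1}^jH_i^3.
\]
Here $H_i$ is the Hessian determinant at $x_i$, and the factor $\delta_p$ belongs to the unmarked node and is omitted away from $D_j$.

Now $H_i$ is a section of the pullback of $\omega_{\PP^n}^{\otimes2}(nd)=\cO(nd-2n-2)$ from the $i$-th factor. Thus $\theta/\prod_i H_i^3$ is a section of $\cO(b,\dots,b)$. By Remark~\ref{rmk: uniformizer}, its divisor is $D_j$.
\end{proof}

\section{Iterated residues}\label{sec: residues}

This section gives the upper bound in Theorem~\ref{thm: main}. We use the following properties of cycle modules from \cite{Rost}; see also \cite[\S1]{DP25}.
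\begin{enumerate}
\item[(R1)] Let $Y$ be a smooth variety, $y$ a point of codimension two, and $\xi\in M(k(Y))$. Then
\[
\sum_D\sum_w\Cor_{k(w)/k(y)}\partial_w\partial_D\xi=0,
\]
where $D$ runs over the prime divisors through $y$, and $w$ over the points above $y$ in the normalization of $D$.
\item[(R2)] The group $\Inv(-,M)$ is contravariant for morphisms of smooth varieties. It is unchanged on passing to a vector bundle or its projectivization, and on removing a closed subset of codimension at least two. Restriction to a purely transcendental field extension is injective on $M$.
\item[(R3)] Residues commute with smooth pullback. We have $\partial(\alpha\cdot c)=\partial(\alpha)\cdot c$ for $\alpha$ in Milnor $K$-theory and $c$ constant. Restriction followed by corestriction is multiplication by the degree.
\end{enumerate}

For $j<h$, identify $k(D_j)$ with $k(E_{j+1})$. For $\xi\in M_q(k(V))$, define $\partial^j\xi\in M_{q-j}(k(E_j))$ by
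\[
\partial^0\xi=\xi,\qquad\partial^{j+1}\xi=\partial_{D_j}(\partial^j\xi).
\]
Each $E_j$ is rational, so $M(k)$ injects into $M(k(E_j))$.

\begin{prop}\label{prop: residues}
Let $\xi\in\Inv(U,M)$.
\begin{enumerate}
\item For $j\leq\rho$, the class $\partial^j\xi$ is unramified along every prime divisor of $E_j$ whose generic point is mild. In particular, for $j<\rho$ it can ramify only along $D_j$.
\item If $j<\rho$ and $\partial^{j+1}\xi=0$, then $\partial^j\xi$ is constant.
\item Let $2\leq j\leq\min(\rho+1,h)$, and suppose that $\partial^j\xi=c$ is constant. Then $2c=0$. If moreover $j\leq\rho$ and $d(n+1)$ is odd, then $c=0$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem: normalization}
Let $1\leq j\leq h$. Let $w\in E_j$ be a mild point or, if $j<h$, the generic point of $D_j$. Let $y$ be its image in $E_{j-1}$. Over a neighborhood of $y$, the map $E_j\to D_{j-1}$ is the normalization, and $w$ is the only point above $y$. The degree $[k(w):k(y)]$ is one in the first case and two in the second.
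\end{lem}

\begin{proof}
Let $\overline E_j$ be the closure of $E_j$ in $E_{j-1}\times\PP^n$. It contains $E_j$ as an open subset, and it is proper and birational over $D_{j-1}$. A geometric point of its fiber over $y=(x_1,\dots,x_{j-1},f)$ is a singular point of $f$. By Lemma~\ref{lem: local}(1), two distinct singular points cannot converge to a singularity of type $A_1$ or $A_2$. So none of $x_1,\dots,x_{j-1}$ belongs to this fiber.

The geometric fiber is therefore $\{x_j\}$ in the first case and $\{x_j,x_{j+1}\}$ in the second. In both cases it lies in the smooth variety $E_j$. Hence $E_j\to D_{j-1}$ is finite over a neighborhood of $y$, and is the normalization there.

This settles the first case. In the second, exchanging $x_j$ and $x_{j+1}$ is a nontrivial automorphism of $k(w)=k(E_{j+1})$ over $k(y)$. So $w$ accounts for both geometric points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: residues}]
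We prove (1) by induction on $j$. For $j=0$ it is the assumption on $\xi$. Let $1\leq j\leq\rho$, and let $w\in E_j$ be a mild point of codimension one. Its image $y\in E_{j-1}$ has codimension two. By induction and Proposition~\ref{prop: geometry}(3), the class $\partial^{j-1}\xi$ can ramify only along $D_{j-1}$. By Lemma~\ref{lem: normalization}, the relation (R1) for this class at $y$ has a single term, and reads $\partial_w\partial^j\xi=0$.

Under the assumptions of (2), the class $\partial^j\xi$ is unramified on $E_j$. By Proposition~\ref{prop: geometry} and (R2),
\[
\Inv(E_j,M)=\Inv((\PP^n)^j,M)=M(k).
\]

For (3), apply (R1) to $\partial^{j-2}\xi$ at the image in $E_{j-2}$ of the generic point of $D_{j-1}$. By (1) and Lemma~\ref{lem: normalization}, the corestriction of $c$ along a quadratic extension vanishes. Thus $2c=0$.

Now let $j\leq\rho$. Let $B_i\subset E_{j-1}$ be the prime divisor $\{z_0(x_i)=0\}$. By Proposition~\ref{prop: class}, there is a rational function $\phi$ on $E_{j-1}$ with divisor $D_{j-1}-b\sum_iB_i$. The class
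\[
\eta=\partial^{j-1}\xi-\{\phi\}\cdot c
\]
has residue $bc$ along each $B_i$, and is unramified elsewhere. The complement of the $B_i$ is a vector bundle over the complement of a subset of codimension at least two in an affine space. So $\eta$ is constant by (R2), and its residues vanish. Since $B_1$ is rational, we get $bc=0$ in $M(k)$. If $d(n+1)$ is odd, then $b$ is odd, and hence $c=0$.
\end{proof}

\section{The quadratic form on the Jacobian ring}\label{sec: form}

We now compute the residues of the classes $w_i$ and prove Theorem~\ref{thm: main}. Until that proof, assume that $\sigma=(n+1)(d-2)$ is even.

Let $f$ be a smooth form over a field $K$, with partial derivatives $f_0,\dots,f_n$. Its Jacobian ring $R=S_K/(f_0,\dots,f_n)$ is Artinian and Gorenstein. The socle is $R_\sigma$, and it is spanned by the Hessian determinant $\Hess(f)$ \cite{SS}. Define $\tau_f\colon R_\sigma\to K$ by
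\[
\tau_f(\Hess(f))=d(d-1)^{n+1},
\]
and put $Q_f(g)=\tau_f(g^2)$ for $g\in R_{\sigma/2}$. As $f$ varies, we obtain a vector bundle on $U$ with a nondegenerate quadratic form $Q$.

Recall that the total Stiefel--Whitney class of a diagonal form $\langle a_1,\dots,a_r\rangle$ is $\prod_s(1+\{a_s\})\in K^M_*/2$ \cite{Mil}. The form $Q$ can be diagonalized with unit entries over each local ring of $U$. Hence the classes $w_i=w_i(Q)$ are unramified on $U$.

\begin{prop}\label{prop: top residue}
For $i\leq h$, we have $\partial^iw_i=1\in\ZZ/2$.
\end{prop}

Put $F=f(1,z_1,\dots,z_n)$, and let $H$ be its Hessian determinant. We say that $f$ is in \emph{general position} if $f(0,z_1,\dots,z_n)$ is smooth and all critical points of $F$ are nondegenerate. This is an open condition. Where it holds, the critical points of $F$ form a finite \'etale scheme of degree $(d-1)^n$.

\begin{lem}\label{lem: general position}
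For $j\leq h$, a general point of $E_j$ is in general position.
\end{lem}

\begin{proof}
The variety $E_j$ is irreducible and stable under coordinate changes. So it suffices to put a form with only nodes in general position by choosing the hyperplane $\{z_0=0\}$. A general hyperplane section is smooth by Bertini's theorem. The critical points with $F=0$ are the nodes, which are nondegenerate. Those with $F\neq0$ form the fiber of the polar map
\[
(f_0:\dots:f_n)\colon\{f\neq0\}\to(\PP^n)^\vee
\]
over the chosen hyperplane. By generic smoothness, a general fiber is finite and reduced, or empty.
\end{proof}

The use of the Euler--Jacobi formula in the next lemma is a classical device in real algebraic geometry; compare \cite{Kho}.

\begin{lem}\label{lem: trace}
Let $f$ be smooth and in general position, and let $A$ be the \'etale $K$-algebra of critical points of $F$. Then the quadratic form
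\[
T(g)=\Tr_{A/K}\Big(\frac{g^2}{FH}\Big)
\]
on $A$ is the orthogonal sum of $Q_f$ and a hyperbolic form. In particular, the rank of $Q$ is congruent to $(d-1)^n$ modulo $2$.
\end{lem}

\begin{proof}
We map $S_K$ to $A$ by setting $z_0=1$. Euler's identity, applied to $f$ and to each $f_s$, gives the relations
\[
f_0=d\cdot F,\qquad\Hess(f)=(d-1)f_0H
\]
in $A$. The Euler--Jacobi formula \cite[Chapter~5, \S2]{GH} says that $\Tr(g/H)=0$ if $\deg g<n(d-2)$. Since $\sigma-(d-1)=n(d-2)-1$, the functional $g\mapsto\Tr(g/FH)$ on forms of degree $\sigma$ factors through $R_\sigma$. It sends $\Hess(f)$ to $d(d-1)^{n+1}$, so it equals $\tau_f$.

Let $B=S_K/(f_1,\dots,f_n)$. Both $z_0$ and $f_0$ are nonzerodivisors on $B$. Thus $W=B_{\sigma/2}$ embeds in $A$, and $T|_W$ is the pullback of $Q_f$ along $W\to R_{\sigma/2}$. The kernel of this surjection is $N=f_0B_{\sigma/2-d+1}$.

The Hilbert series of $B$ is $(1+t+\dots+t^{d-2})^n/(1-t)$. Its numerator is palindromic, so
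\[
\dim B_m+\dim B_{m'}=(d-1)^n\qquad\text{whenever } m+m'=n(d-2)-1.
\]
Hence $\dim W+\dim N=\dim A$. As $T$ is nondegenerate, $N$ is an isotropic subspace with $N^\perp=W$, and the induced form on $N^\perp/N$ is $Q_f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: top residue}]
For $j\leq h$, let $A_j$ be the \'etale $k(E_j)$-algebra of those critical points at which $F\neq0$. Let $T_j$ be the form $\Tr(g^2/FH)$ on $A_j$.

Let $j<h$, and let $\cO$ be the henselization of the local ring of $E_j$ along $D_j$. Its residue field is $k(E_{j+1})$. By Lemma~\ref{lem: general position}, the critical scheme of $F$ is finite \'etale over $\cO$. It is the disjoint union of the sections $x_1,\dots,x_j$, a section lifting $x_{j+1}$, and a part on which $F$ is a unit. On the section lifting $x_{j+1}$, the value of $F$ is a uniformizer, by Remark~\ref{rmk: uniformizer}. Over the fraction field of $\cO$, we therefore have
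\[
T_j\simeq\langle\pi\rangle\perp T',
\]
where $\pi$ is a uniformizer and $T'$ is unimodular with reduction $T_{j+1}$. It follows that $\partial_{D_j}w_i(T_j)=w_{i-1}(T_{j+1})$, and by induction that $\partial^iw_i(T_0)=1$.

By Lemma~\ref{lem: trace}, the total classes of $T_0$ and $Q$ differ by a power of $1+\{-1\}$. So $w_i(Q)-w_i(T_0)$ is a combination, with constant coefficients, of classes of degree less than $i$. Such a combination is killed by $\partial^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $u_0=1$ and $u_1=\{\Delta\}$. If $d(n+1)$ is even, put $u_i=w_i$ for $i\geq2$. Let $c$ be a constant, assumed to be $2$-torsion if $i\geq2$. By Proposition~\ref{prop: top residue} and (R3),
\begin{equation}\label{eq: triangular}
\partial^i(u_ic)=c,\qquad\partial^j(u_ic)=0\quad\text{for }j>i.
\end{equation}
So the sums in the theorem are direct, and each summand is isomorphic to its group of coefficients.

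Let $\xi\in\Inv^q(U,M)$ with $q\leq\rho$. The class $\partial^q\xi$ lies in $M_0$ of a purely transcendental extension of $k$. All its residues vanish because $M_{-1}=0$, so it is constant.

Suppose that $\partial^j\xi=c$ is constant for some $1\leq j\leq q$. If $j\geq2$, then Proposition~\ref{prop: residues}(3) gives $2c=0$, and even $c=0$ when $d(n+1)$ is odd. If $c\neq0$, we may therefore subtract $u_jc$ from $\xi$. This achieves $\partial^j\xi=0$, and then $\partial^{j-1}\xi$ is constant by Proposition~\ref{prop: residues}(2). Descending to $j=0$ leaves a constant class.
\end{proof}

\section{Moduli stacks of smooth hypersurfaces}\label{sec: stack}

Here we deduce Theorem~\ref{thm: stack} and Corollary~\ref{cor: complex}. The group $G=\GL_{n+1}\times\Gm$ acts on $V$ by $f\mapsto\lambda\cdot f\circ g$. The subgroup $Z=\{(t,t^{-d})\}\simeq\Gm$ acts trivially, and $\cM_{n,d}=[U/(G/Z)]$. We call a class on a $G$-variety $Y$ \emph{$G$-invariant} if its pullbacks to $G\times Y$ under the action and the projection agree.

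The discriminant transforms by the character
\begin{equation}\label{eq: character}
\chi=\lambda^{(n+1)(d-1)^n}\det(g)^{d(d-1)^n};
\end{equation}
see \cite[Chapter~13]{GKZ}. We also have
\[
\Hess(\lambda f\circ g)=\lambda^{n+1}\det(g)^2\Hess(f)\circ g.
\]
So, when $d(n+1)$ is even, $G$ multiplies $Q$ by $\lambda^{-(n+1)}\det(g)^{-2}$. It follows that $G$ multiplies $\Delta^{n+1}Q$ by the square of a character. In particular, the classes $v_i$ are $G$-invariant.

\begin{prop}\label{prop: invariant}
For $q\leq\rho$, the group of $G$-invariant classes in $\Inv^q(U,M)$ is
\[
M_q(k)\oplus\{\Delta\}\cdot M_{q-1}(k)[e]\oplus\bigoplus_{i\in I}v_i\cdot M_{q-i}(k)[2].
\]
\end{prop}

\begin{proof}
The class $\{\Delta\}c$ is $G$-invariant exactly when $\{\chi\}c=0$. Taking residues along $\lambda=0$ and $\det(g)=0$, we see that this is equivalent to $ec=0$. If $n$ or $d$ is odd, the proposition now follows from Theorem~\ref{thm: main}.

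Let $n$ and $d$ be even. The rank $r$ of $Q$ is odd by Lemma~\ref{lem: trace}. We use the identities
\begin{equation}\label{eq: scaling}
w_i(tQ)=\sum_{l=0}^i\binom{r-i+l}{l}\{t\}^lw_{i-l}(Q),\qquad\{t\}^l=\{-1\}^{l-1}\{t\}\quad(l\geq1).
\end{equation}
Take $t=\Delta$ and $i\leq\rho$ even. The term with $l=1$ has an even coefficient. The terms with $l\geq2$ are constant multiples of classes of degree less than $i$. Hence $\partial^iv_i=1$, and the sum in the proposition is direct.

Now let $\xi$ be $G$-invariant, and repeat the descending induction in the proof of Theorem~\ref{thm: main}. Suppose that $\partial^j\xi=c$ is constant, with $j\geq 2$. If $j$ is even, we subtract $v_jc$. If $j$ is odd, we claim that $c=0$.

Indeed, Theorem~\ref{thm: main} and \eqref{eq: triangular} give $\xi=w_jc+\sum_{i<j}u_ic_i$. Pull $\xi$ back along $(\lambda,f)\mapsto\lambda f$, and take the residue along $\lambda=0$. The result vanishes by invariance. Since $r-j+1$ is odd, \eqref{eq: scaling} shows that it is the sum of $w_{j-1}c$ and a combination of $1,w_1,\dots,w_{j-2}$ with constant coefficients. Applying $\partial^{j-1}$ gives $c=0$.

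We are left with a $G$-invariant class $c_0+\{\Delta\}c_1$, and then $ec_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: stack}]
We first check that the classes in Proposition~\ref{prop: invariant} descend to $\cM_{n,d}$. By \eqref{eq: character}, we have $\chi=\chi_0^e$ for a character $\chi_0$, which is trivial on $Z$ because $Z$ is connected. So $\Delta$ trivializes the $e$-th power of a line bundle on $\cM_{n,d}$, and defines a class in $\Inv^1(\cM_{n,d},K^M/e)$.

Similarly, after twisting the action on $R_{\sigma/2}$ by a character, the form $\Delta^{n+1}Q$ is preserved by $G$. The connected group $Z$ then acts on the fibers by scalar isometries, hence trivially. So this quadratic bundle descends, and so do the $v_i$.

Choose an open subset $W$ of a representation of $\PGL_{n+1}$, with complement of codimension at least two, that is a $\PGL_{n+1}$-torsor over a variety. Put
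\[
P=(\PP(V)\times W)/\PGL_{n+1},
\]
and let $D\subset P$ be the prime divisor of singular hypersurfaces. By \cite[\S1]{DP25}, we have $\Inv(\cP_{n,d},M)=\Inv(P,M)$ and $\Inv(\cM_{n,d},M)=\Inv(P\setminus D,M)$.

The pullback to $U$ of a class $\xi$ on $\cM_{n,d}$ is $G$-invariant. It remains to show that this pullback is constant if and only if $\xi$ is unramified along $D$. One direction follows from $\Inv(\PP(V)\times W,M)=M(k)$.

Conversely, suppose that the pullback is constant. Then $\partial_D\xi$ vanishes over the function field of the preimage of $D$ in $\PP(V)\times W$. The $\PGL_{n+1}$-torsor $\PP(V)\times W\to P$ defines a Severi--Brauer variety over $k(D)$. It has a rational point, namely the unique singular point of the universal hypersurface. So the torsor is trivial over $k(D)$, and the field extension in question is purely transcendental. Thus $\partial_D\xi=0$, which proves the decomposition.

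The Severi--Brauer variety over $k(P)$ contains a hypersurface of degree $d$, so its class is killed by $\gcd(d,n+1)$. If this number is one, the torsor is generically trivial, and $\Inv(P,M)$ injects into $\Inv(\PP(V)\times W,M)=M(k)$. If $n+1$ divides $d$, then a twist of $V$ is a representation of $\PGL_{n+1}$. In this case $P$ is the projectivization of a vector bundle on $W/\PGL_{n+1}$, and (R2) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: complex}]
With coefficients in $H^q(-,\mu_m^{\otimes(q-1)})$, the invariants of degree two of a smooth quotient stack form the $m$-torsion of its cohomological Brauer group \cite{DP21}. We have $\rho\geq 2$, and $2\in I$ exactly when $d(n+1)$ is even. So Theorem~\ref{thm: stack} gives
\[
\Br(\cM_{n,d})\simeq\Br(P)\oplus\ZZ/\gcd(2,d(n+1)).
\]
The group $\Br(W/\PGL_{n+1})=\Br(B\PGL_{n+1})$ is cyclic of order $n+1$, generated by the tautological class $\gamma$. Moreover, $P\to W/\PGL_{n+1}$ is a Severi--Brauer scheme of class $\pm d\gamma$. By \cite[Chapter~II, Theorem~2]{Gab}, the group $\Br(P)$ is the quotient of the Brauer group of the base by this class. This proves (1).

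For (2), we need $\Inv(\cP_{2,d},\ZZ/p)$. It consists of constants if $3\nmid d$, and it equals $\Inv(B\PGL_3,\ZZ/p)$ otherwise. Invariants of $\PGL_3$ that vanish on the trivial torsor are killed by $3$, by restriction and corestriction. For $p=3$ and $k=\mathbb C$, they are spanned by $\gamma$ \cite[\S6]{Gar}. The claim follows from Theorem~\ref{thm: stack}.
\end{proof}

\begin{rmk}
Let $k=\mathbb C$, $n=2$ and $d$ even. The form $\Delta Q$ has odd rank and trivial determinant, so $v_2$ is the class of the even Clifford algebra of $Q$. This is an explicit Azumaya algebra representing the nonzero Brauer class on $|\cO_{\PP^2}(d)|_{\mathrm{sm}}$ found in \cite{HP}.
\end{rmk}

\section{Computations for cubic surfaces}\label{sec: cubic}

We finish with the proof of Theorem~\ref{thm: cubic}. Let $n=d=3$, so that $\rho=3$, $h=4$ and $e=8$. Let $\xi\in\Inv(U,M)$ be a $G$-invariant class of arbitrary degree. The divisors $D_j$ are $G$-stable, so all the classes $\partial^j\xi$ are $G$-invariant by (R3).

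\begin{lem}\label{lem: four nodes}
The class $\partial^4\xi$ is constant.
\end{lem}

\begin{proof}
Let $x$ be the tuple of the four coordinate points. Then $V_x$ is spanned by the four squarefree cubic monomials. Let $f$ be their sum, which defines the Cayley cubic. The stabilizer of $(x,f)$ in $G$ is $Z$, and its orbit $G/Z$ is open in $E_4$.

The ramification locus of $\partial^4\xi$ is $G$-stable, so it misses this orbit. By invariance, the pullback of $\partial^4\xi$ to $G$ is constant. Since $G\to G/Z$ is a $\Gm$-torsor, the extension of function fields is purely transcendental, and the claim follows from (R2).
\end{proof}

\begin{lem}\label{lem: three nodes}
If $\partial^4\xi=0$, then $\partial^3\xi$ is constant.
\end{lem}

\begin{proof}
Let $Y\subset E_3$ be the divisor on which $f$ vanishes on the plane spanned by $x_1,x_2,x_3$. In the proofs of Lemmas~\ref{lem: marked} and~\ref{lem: unmarked}, the cases (b) contribute subsets of codimension two, and the cases (c) contribute subsets of $Y$. So every prime divisor of $E_3$ other than $D_3$ and $Y$ has a mild generic point. By Proposition~\ref{prop: residues}(1) and the assumption, $\partial^3\xi$ is unramified on $E_3\setminus Y$.

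Let $\Phi$ be the fiber of $E_3\setminus Y$ over a triple of coordinate points. Then $\Phi\simeq\Gm\times\mathbb A^7$, where the coordinate $t$ on $\Gm$ is the coefficient of the product of the three marked variables. By (R2), the restriction of $\partial^3\xi$ to $\Phi$ has the form $c_0+\{t\}c_1$ with $c_0,c_1$ constant. Invariance under scaling forces $c_1=0$.

By invariance again, the pullback of $\partial^3\xi$ along the action map $G\times\Phi\to E_3\setminus Y$ equals $c_0$. This map has a rational section, because the orbit map $G\to C_3$ has one. Hence $\partial^3\xi=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cubic}]
By Lemma~\ref{lem: four nodes} and Proposition~\ref{prop: residues}(3), the class $\partial^4\xi=c$ is a $2$-torsion constant. After subtracting the $G$-invariant class $w_4c$, we may assume that $\partial^4\xi=0$. Then $\partial^3\xi$ is constant by Lemma~\ref{lem: three nodes}. The descending induction in the proof of Theorem~\ref{thm: main} now applies, starting from $j=3$.

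So, in every degree, the $G$-invariant classes are exactly the sums
\[
c_0+\{\Delta\}c_1+w_2c_2+w_3c_3+w_4c_4,\qquad 8c_1=2c_2=2c_3=2c_4=0.
\]
The constants $c_i$ are unique by \eqref{eq: triangular}. The passage to the stack in the proof of Theorem~\ref{thm: stack} uses no bound on the degree. Since $\gcd(3,4)=1$, the stack $\cP_{3,3}$ contributes only constants.
\end{proof}

\end{document}
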